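\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Le}{\leqslant}
\newcommand{\Ge}{\geqslant}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{tr.deg}

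\title{\bfseries\large THE MEMBERSHIP PROBLEM AND THE NULLSTELLENSATZ\\ FOR RADICAL WELL-MIXED DIFFERENCE IDEALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that membership in radical well-mixed difference ideals is decidable for one difference operator and undecidable for two or more commuting operators. For one operator, we also prove a Nullstellensatz for these ideals and find the sharp number of shifts that takes the perfect closure of a system into its radical well-mixed closure. As an application, we compute the order of growth in $q$ of the Nullstellensatz exponent of a system in which the operator is replaced by $x\mapsto x^q$.
\end{abstract}

\noindent{\footnotesize\textbf{\textit{2020 Mathematics Subject Classification:}} Primary 12H10; Secondary 03B25, 03C60, 12J10, 13A35.}

\section{Introduction}
In this paper, we solve the membership problem for radical well-mixed difference ideals. These are the ideals of the reduced difference schemes of Hrushovski~\cite{Hr}. Equivalently, the problem is to decide whether one algebraic difference equation follows from finitely many others in all integral domains with an endomorphism, where the endomorphism is allowed to have a kernel. We give an algorithm for one endomorphism and prove that there is none for two commuting endomorphisms. Both results hold in every characteristic.

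The role of the class of rings in which one looks for solutions can be seen from the equation
\begin{equation}\label{eq:intro}
y\cdot\sigma(y)=0.
\end{equation}
In a field, it implies $y=0$. In the ring of sequences, it does not force any shift of $y$ to vanish, as $(1,0,1,0,\ldots)$ shows. In an integral domain, it implies $\sigma(y)=0$ but not $y=0$: take $y=u$ in $\Q[u]$ with $\sigma(u)=0$. For a general system $F$, the consequences of $F$ in reduced rings, in domains, and in fields form three ideals
$$
\sqrt{[F]}\subset\CC(F)\subset\PP(F),
$$
the radical, the radical well-mixed, and the perfect difference ideal generated by $F$.

Over $\Q$, membership in $\PP(F)$ is decidable, either by the model theory of difference fields~\cite{CH} or by characteristic sets~\cite{GLY}. Ovchinnikov, Pogudin, and Scanlon~\cite{OPS} gave an algorithm for testing whether $1\in\sqrt{[F]}$, but Pogudin, Scanlon, and Wibmer~\cite{PSW} proved that membership in $\sqrt{[F]}$ is undecidable. Much less has been known about the middle ideal. Finite basis theorems for it were obtained in special cases in~\cite{Hr,Wang1,Wang2}, and the general case, which had been open for a long time, was settled recently by Li and Wang~\cite{LW}. The main step of their proof is the existence, for every finite $F$, of an integer $N$ with
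\begin{equation}\label{eq:LW}
\sigma^N(\PP(F))\subset\CC(F).
\end{equation}
They obtain $N$ by Noetherian induction and point out that their argument gives no effective bound for it and does not treat several operators \cite[Sections~1 and~8]{LW}. To our knowledge, the decidability of membership in $\CC(F)$ was open for every number of operators.

Theorem~\ref{thm:exponent} shows that, if $F$ has order at most $h_i$ in the $i$th unknown, then~\eqref{eq:LW} holds with
$$
N=h_1+\ldots+h_n.
$$
This bound does not depend on the degrees or on the number of equations, and it is attained for all $h_1,\ldots,h_n$. It does not by itself decide membership in $\CC(F)$. For that, we show in Theorem~\ref{thm:main} that $\CC(F)$ is cut out by the solutions of $F$ in explicit rings of generalized power series in $u_1,u_2,\ldots$, on which $\sigma(u_1)=0$ and $\sigma(u_{i+1})=u_i$. The variables $u_i$ can be eliminated one at a time, and this leads to the algorithm of Theorem~\ref{thm:uniform} and Corollary~\ref{cor:decidable}. In particular, the universal theory of integral domains with an endomorphism is decidable. Theorem~\ref{thm:undecidable} shows that a second commuting operator makes the membership problem undecidable over every ground field.

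These results have a consequence that can be stated without difference algebra. Take $F$ and $g$ with integer coefficients, reduce modulo $p$, and replace $\sigma$ by $x\mapsto x^q$, where $q$ is a power of $p$. Let $\nu(q)$ be the least power of $g$ that lies in the resulting ideal. For~\eqref{eq:intro} and $g=y$, we have $\nu(q)=q+1$. Corollary~\ref{cor:growth} states that either $\nu(q)=\infty$ infinitely often, or $\limsup\nu(q)/q^j$ is positive and finite for some integer $j\Le h_1+\ldots+h_n$, and that this integer can be computed.

The use of valuation rings to study specializations of difference equations is due to Hrushovski~\cite{Hr} and was developed further by Dor and Hrushovski~\cite{DH}. In their work, an injective operator acts on a valued field. Here we regard the non-injective operator itself as a place, whose residue field lies inside the original field. Quantifier elimination for algebraically closed valued fields can then be applied repeatedly, until only a difference field remains. The main theorem of~\cite{DH} is needed only for the application to Frobenius. For the larger class of radical difference ideals, there are Nullstellens\"atze in rings with zero divisors~\cite{Trushin,PSW}.

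We begin in Section~\ref{sec:defs} with notation and with the results that we quote. Section~\ref{sec:theory} treats one operator: places are introduced in Section~\ref{sec:places}, the bound for~\eqref{eq:LW} is proved in Section~\ref{sec:exponent}, and Sections~\ref{sec:depth}--\ref{sec:algorithm} lead to the Nullstellensatz and the algorithm. Several operators are the subject of Section~\ref{sec:several}. Section~\ref{sec:applications} contains the application to Frobenius reductions.

\section{Basic definitions}\label{sec:defs}

\subsection{Difference rings and ideals}
Our general references are~\cite{Cohn,Levin}. All rings are commutative with $1$. A difference ring is a ring with an endomorphism $\sigma$. If the ring is an integral domain, we call it a \emph{difference domain}; we do not require $\sigma$ to be injective. A difference field is inversive if $\sigma$ is surjective. For a difference field $K$ and $y=(y_1,\ldots,y_n)$, let
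$$
K\{y\}=K\left[\sigma^ky_i\mid 1\Le i\Le n,\ k\Ge0\right].
$$
An ideal $I$ with $\sigma(I)\subset I$ is called a difference ideal. It is \emph{well-mixed} if
$$
ab\in I\ \Longrightarrow\ a\,\sigma(b)\in I,
$$
and reflexive if $\sigma^{-1}(I)=I$. It is \emph{perfect} if it is radical, well-mixed, and reflexive. For $F\subset K\{y\}$, let $\CC(F)$ be the smallest radical well-mixed difference ideal containing $F$, and let $\PP(F)$ be the smallest perfect one. When there are several commuting operators, which happens only in Section~\ref{sec:several}, the conditions are imposed for each of them.

\begin{lemma}\label{lem:points}
Let $F\subset K\{y\}$ and $g\in K\{y\}$.
\begin{enumerate}
\item We have $g\in\CC(F)$ if and only if $g$ vanishes at all solutions of $F$ in all difference domains over $K$. This holds for any number of commuting operators.
\item We have $g\in\PP(F)$ if and only if $g$ vanishes at all solutions of $F$ in all difference fields over $K$.
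\end{enumerate}
\end{lemma}
\begin{proof}
The first statement says that $\CC(F)$ is the intersection of the prime difference ideals containing $F$ \cite[Lemma~2.10]{Hr}. We recall the argument, which does not depend on the number of operators. A prime difference ideal is radical and well-mixed. Conversely, let $\p$ be a minimal prime over the radical ideal $\CC(F)$, and let $b\in\p$. Then $ab\in\CC(F)$ for some $a\notin\p$. Hence, $a\,\sigma(b)\in\p$, and $\sigma(b)\in\p$. The second statement is the classical fact that a perfect ideal is an intersection of reflexive prime difference ideals~\cite{Cohn,Levin}.
\end{proof}

\begin{remark}\label{rem:Z}
The definitions and Lemma~\ref{lem:points} also apply to $\Z\{y\}$, where all difference domains, respectively all difference fields, are allowed. Every difference domain embeds into one that contains a prime field. Therefore, $g\in\CC(F)$ holds in $\Z\{y\}$ if and only if it holds over $\Q$ and over every $\Fp$. The same is true for $\PP(F)$.
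\end{remark}

The following finiteness results will be used.

\begin{theorem}\label{thm:basis}
Let $K$ be a difference field and $F\subset K\{y\}$.
\begin{enumerate}
\item {\rm(Ritt--Raudenbush; \cite[Theorem~2.5.11]{Levin})} There is a finite $F_0\subset F$ with $\PP(F_0)=\PP(F)$.
\item {\rm\cite[Theorem~1.1]{LW}} There is a finite $F_0\subset F$ with $\CC(F_0)=\CC(F)$.
\item {\rm\cite[Section~6]{LW}} Let $K^*$ be the inversive closure of $K$. Then $\CC(F)$ is the intersection of $K\{y\}$ with the radical well-mixed ideal generated by $F$ in $K^*\{y\}$.
\end{enumerate}
\end{theorem}

\subsection{Results from model theory}
A difference field $k$ is \emph{difference closed} if every finite system of difference equations and inequations over $k$ that is solvable in a difference field extension of $k$ is solvable in $k$. Such a field is algebraically closed and inversive.

\begin{theorem}[{\cite[Section~1]{CH}}]\label{thm:ACFA}
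Every difference field embeds into a difference closed field. The difference closed fields are the models of a decidable first-order theory $\mathrm{ACFA}$, which remains decidable if the characteristic is specified.
\end{theorem}

A valued field with valuation ring $V$ can be viewed as a structure with three sorts: the field, the value group, and the residue field. The sorts are connected by the valuation and by the map $\Res$, where $\Res(a,b)$ is the residue of $a/b$ if $b\ne0$ and $a/b\in V$, and is $0$ otherwise.

\begin{theorem}[Robinson; see {\cite[Theorem~2.1.1]{HHM}}]\label{thm:ACVF}
In this language, the theory $\mathrm{ACVF}$ of algebraically closed fields with a non-trivial valuation eliminates quantifiers.
\end{theorem}

Since $\mathrm{ACVF}$ is recursively axiomatized, the elimination is effective.

\begin{theorem}[Dor--Hrushovski~\cite{DH}]\label{thm:DH}
Let $(L,v)$ be an algebraically closed valued field of equal characteristic. Let $\sigma$ be an automorphism of the valued field $L$ such that $v(\sigma x)>N\cdot v(x)$ for all $N\Ge1$ and all $x\ne0$ with $v(x)>0$. If an existential sentence holds in $(L,v,\sigma)$, then, for infinitely many prime powers $q=p^e$, it holds in some valued field of characteristic $p$ with $\sigma(x)=x^q$.
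\end{theorem}

Indeed, the main results of~\cite{DH} say that $L$ embeds into a model of the limit theory of algebraically closed, non-trivially valued Frobenius fields. So, the negation of the sentence does not belong to that theory. For sentences that do not involve $v$, this is the main theorem of~\cite{Hr}.

\section{Solutions in difference domains}\label{sec:theory}

\subsection{Fields with a place into themselves}\label{sec:places}
\begin{definition}
A \emph{self-place} of an algebraically closed field $M$ is a ring homomorphism $\pi:V\to M$, where $V$ is a valuation ring of $M$ and $\ker\pi$ is the maximal ideal of $V$. We extend $\pi$ to a function on $M$ by setting $\pi(x)=0$ for $x\notin V$, and we let
$$
O(M)=\left\{x\in M\mid \pi^i(x)\in V\ \text{for all}\ i\Ge0\right\}.
$$
\end{definition}

We allow $V=M$, in which case $(M,\pi)$ is a difference field.

\begin{lemma}\label{lem:place}
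The set $O(M)$ is a difference domain with the operator $\pi$, and it is integrally closed in $M$. If $S$ is a difference domain and $M$ is an algebraic closure of $\Frac S$, then $M$ has a self-place for which $S$ is a difference subring of $O(M)$.
\end{lemma}
\begin{proof}
Since $\pi$ is a homomorphism on $V$, the set $O(M)$ is a ring and $\pi$ is an endomorphism of it. If $x\in M$ is integral over $O(M)$, then $x\in V$, and $\pi(x)$ is again integral over $O(M)$. By induction, $x\in O(M)$. For the last statement, extend the homomorphism $\sigma:S\to M$ to a place of $M$ with values in $M$ \cite[Lemma~5.19 and Theorem~5.21]{AM}. For $x\in S$, we have $\pi^i(x)=\sigma^i(x)\in S\subset V$.
\end{proof}

\subsection{Comparison with the perfect closure}\label{sec:exponent}
In this subsection, $K$ is an arbitrary difference field, $h_1,\ldots,h_n$ are non-negative integers, and
\begin{equation}\label{eq:orders}
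F\subset K\left[\sigma^ky_i\mid 1\Le i\Le n,\ 0\Le k\Le h_i\right],\qquad r=h_1+\ldots+h_n.
\end{equation}
For inversive $K$, the next proposition can also be deduced from \cite[Lemma~4.3]{LW}. We give a direct proof, which is based on Cohn's prolongation of difference kernels~\cite{Cohn}.

\begin{proposition}\label{prop:lifting}
Let $a$ be a solution of $F$ in a difference domain $S$ over $K$. Suppose that $\sigma$ is injective on the ring
$$
B_0=K\left[\sigma^ka_i\mid 1\Le i\Le n,\ 0\Le k<h_i\right].
$$
Then $g(a)=0$ for all $g\in\PP(F)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:place}, we may assume that $S=O(M)$. Let $B\subset S$ be the integral closure of $B_0$ in $M$. The field $E=\Frac B$ is algebraically closed. The kernel of $\sigma$ on $B$ is a prime ideal lying over the zero ideal of $B_0$, so it is zero. Hence, $\sigma|_B$ extends to a field embedding $\iota:E\to M$.

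We first construct a solution of $F$ in a difference field. Let
$$
U_m=M\otimes_EM\otimes_E\cdots\otimes_EM,
$$
with factors numbered $0,\ldots,m$, where, at each tensor sign, $E$ acts on the left factor through $\iota$ and on the right factor through the inclusion. For $x\in M$, let $x^{(j)}$ be the tensor with $x$ in position $j$ and $1$ elsewhere. Thus,
\begin{equation}\label{eq:glue}
\iota(e)^{(j)}=e^{(j+1)},\quad e\in E.
\end{equation}
Since $E$ is algebraically closed, $U_m$ is a domain. The two homomorphisms $U_m\to U_{m+1}$ given by $x^{(j)}\mapsto x^{(j)}$ and by $x^{(j)}\mapsto x^{(j+1)}$ are base changes of field extensions, so they are injective. Let $U$ be the union of the $U_m$ along the former. The latter define an injective endomorphism $\tilde\sigma$ of $U$. By~\eqref{eq:glue}, the map $c\mapsto c^{(0)}$ makes $\Frac U$ a difference field over $K$. Let $\tilde a_i=a_i^{(0)}$. Induction on $k$, using~\eqref{eq:glue}, gives
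$$
\tilde\sigma^k(\tilde a_i)=(\sigma^ka_i)^{(0)},\quad 0\Le k\Le h_i.
$$
Therefore, $f(\tilde a)=f(a)^{(0)}=0$ for $f\in F$. By Lemma~\ref{lem:points}, $g(\tilde a)=0$ for all $g\in\PP(F)$.

It remains to specialize $\tilde a$ to $a$. Let $T_m\subset U_m$ be the subring generated by all $x^{(j)}$ with $x\in S$ and $j\Le m$. We claim that there is a homomorphism
$$
\phi_m:T_m\to S,\quad x^{(j)}\mapsto\sigma^j(x).
$$
For $m=0$, take the identity. Suppose that $\phi_m$ exists. For $0\ne b\in B$, the homomorphism $\sigma\circ\phi_m$ sends $b^{(0)}$ to $\sigma(b)\ne0$. So, it extends to a homomorphism $\lambda:T_m'\to M$, where $T'_m\subset U_m$ is the localization of $T_m$ at these elements $b^{(0)}$. The ring $T'_m$ contains $e^{(0)}$ for all $e\in E$, and $\lambda(e^{(0)})=\iota(e)$. Hence, we have a homomorphism
$$
M\otimes_ET_m'\to M,\quad x\otimes z\mapsto x\cdot\lambda(z).
$$
Its domain is a subring of $M\otimes_EU_m=U_{m+1}$ that contains $T_{m+1}$, and its restriction to $T_{m+1}$ is the required $\phi_{m+1}$. Together, the $\phi_m$ form a homomorphism of difference $K$-algebras $\bigcup_mT_m\to S$ that takes $\tilde a$ to $a$. Thus, $g(a)=0$.
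\end{proof}

We now replace the Noetherian induction of~\cite{LW} by a dimension count along a single solution.

\begin{theorem}\label{thm:exponent}
Let $K$ be a difference field, and let $F$ and $r$ be as in~\eqref{eq:orders}. Then, for every $g\in K\{y\}$,
$$
g\in\PP(F)\iff\sigma^r(g)\in\CC(F).
$$
\end{theorem}
\begin{proof}
If $\sigma^r(g)\in\CC(F)\subset\PP(F)$, then $g\in\PP(F)$ by reflexivity. Conversely, let $g\in\PP(F)$, and let $a$ be a solution of $F$ in a difference domain $S$ over $K$. For each $j\Ge0$, the ring $S_j=S/\ker\sigma^j$ is a difference domain over $K$, and the image of $a$ in $S_j$ is a solution of $F$. Let $B_j$ be the image in $S_j$ of the ring $B_0$ of Proposition~\ref{prop:lifting}. Since $B_0$ is generated over $K$ by $r$ elements,
$$
r\Ge\dim B_0\Ge\dim B_1\Ge\ldots\Ge\dim B_{r+1}\Ge0.
$$
Hence, $\dim B_j=\dim B_{j+1}$ for some $j\Le r$. A surjection between finitely generated $K$-domains of the same dimension is injective. On the other hand, the kernel of $B_j\to B_{j+1}$ is the intersection of $B_j$ with the kernel of $\sigma:S_j\to S_j$. So, Proposition~\ref{prop:lifting} applies in $S_j$ and gives $g(a)\in\ker\sigma^j$. Thus, $\sigma^r(g)$ vanishes at $a$, and Lemma~\ref{lem:points} finishes the proof.
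\end{proof}

\begin{example}\label{ex:sharp}
The exponent $r$ cannot be lowered for any $h_1,\ldots,h_n$. Let $r\Ge1$ and
$$
F=\left\{\sigma^{h_1}y_1,\ \sigma^{h_2}y_2-y_1,\ \ldots,\ \sigma^{h_n}y_n-y_{n-1}\right\}.
$$
Then $y_n\in\PP(F)$. Consider the polynomial ring $K[u_1,\ldots,u_r]$ with $\sigma(u_i)=u_{i-1}$, where $u_0=0$. It contains the solution $a_i=u_{h_1+\ldots+h_i}$, and $\sigma^{r-1}(a_n)=u_1\ne0$. Hence, $\sigma^{r-1}(y_n)\notin\CC(F)$.
\end{example}

\subsection{Places of finite depth}\label{sec:depth}
Let $\pi:V\to M$ be a self-place. The field $\pi(M)$ is isomorphic to the residue field of $V$, so it is algebraically closed. It is mapped into itself by $\pi$, and the restriction of $\pi$ is a self-place of $\pi(M)$ with valuation ring $V\cap\pi(M)$. Repeating this, we obtain algebraically closed fields with self-places
$$
M=M_0\supset M_1\supset M_2\supset\ldots,\qquad M_i=\pi^i(M).
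$$

\begin{definition}
We say that $\pi$ has \emph{finite depth} if $M_j\subset V$ for some $j$, that is, if $(M_j,\pi)$ is a difference field.
\end{definition}

\begin{proposition}\label{prop:depth}
Let $K$ be inversive, let $S=K\{y\}/\p$ be a difference domain, and let $M$ be an algebraic closure of $\Frac S$. Then every self-place of $M$ that extends $\sigma:S\to S$ has finite depth, and $K\subset M_i$ for all $i$.
\end{proposition}
\begin{proof}
The last statement follows from $\pi(K)=K$. By Theorem~\ref{thm:basis}(1), $\PP(\p)=\PP(F_0)$ for a finite $F_0\subset\p$. By Theorem~\ref{thm:exponent}, there is $m$ with
$$
\sigma^m(\PP(\p))\subset\CC(F_0)\subset\p.
$$
Hence, $\ker\sigma^{m+1}=\ker\sigma^m$ in $S$, that is, $\sigma$ is injective on $\sigma^m(S)$. The non-zero elements of $\sigma^m(S)$ are therefore units of $V$. Let $E_i=\Frac\sigma^{m+i}(S)$. Then $E_i\subset V$, and $\pi$ maps $E_i$ isomorphically onto $E_{i+1}$. In particular, $E_i\subset M_i$. Let
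$$
d_i=\trdeg(M_i/E_i).
$$
Since $K$ is inversive, $S$ is generated over $\sigma^m(S)$ by the images of the $\sigma^ky_i$ with $k<m$. So, $d_0\Le mn$.

Suppose that $x_1,\ldots,x_d\in M_i\cap V$ and that $\pi(x_1),\ldots,\pi(x_d)$ are algebraically independent over $E_{i+1}$. Then the value at $(x_1,\ldots,x_d)$ of every non-zero polynomial over $E_i$ is a unit of $V$. Hence, $x_1,\ldots,x_d$ are algebraically independent over $E_i$, and $E_i(x_1,\ldots,x_d)\subset V$. It follows that $d_{i+1}\Le d_i$. Moreover, if $d_{i+1}=d_i$, then $M_i$ is algebraic over a subfield of $V$, and so $M_i\subset V$. Equality must occur for some $i\Le mn$.
\end{proof}

\begin{example}\label{ex:series}
Let $k$ be a difference closed field. For $j\Ge0$, let $L_j$ be the field of series
$$
\sum_{\alpha\in\Q^j}c_\alpha\, u_1^{\alpha_1}\cdots u_j^{\alpha_j},\quad c_\alpha\in k,
$$
whose support is well-ordered in the lexicographic order. These fields are algebraically closed~\cite{MacLane}, and $k=L_0\subset L_1\subset\ldots$ On $L_0$, let $\pi=\sigma$. For $j\Ge1$, let $V\subset L_j$ consist of the series supported in $\alpha_1\Ge0$, and define on $V$
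$$
\pi\left(\sum_\alpha c_\alpha\, u_1^{\alpha_1}\cdots u_j^{\alpha_j}\right)=\sum_{\alpha_1=0}\sigma(c_\alpha)\,u_1^{\alpha_2}\cdots u_{j-1}^{\alpha_j}.
$$
This is a self-place of $L_j$ that extends the self-place of $L_{j-1}$, and
\begin{equation}\label{eq:onto}
V\ne L_j,\qquad \pi(L_j)=L_{j-1}.
\end{equation}
Since $\pi^j(L_j)=k$, an element $x\in L_j$ belongs to $O(L_j)$ as soon as $\pi^i(x)\in V$ for all $i<j$. Explicitly, $O(L_j)$ is the ring of series whose exponents are lexicographically non-negative. We set
$$
\OO(k)=\bigcup_{j\Ge0}O(L_j).
$$
This is a difference domain over $k$ in which $\sigma(u_1)=0$ and $\sigma(u_{i+1})=u_i$.
\end{example}

\subsection{The Nullstellensatz}\label{sec:null}
We view a field with a self-place as a structure for the language $\mathcal L=\{0,1,+,-,\cdot,{}^{-1},\pi\}$, where $0^{-1}=0$. Then $M_1=\pi(M)$ is a substructure of $M$. The valuation ring is defined without quantifiers:
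$$
x\in V\iff \pi(x)\ne0\ \text{ or }\ \pi(1+x)\ne0.
$$

\begin{lemma}\label{lem:step}
Given an existential $\mathcal L$-formula $\varphi(z)$, one can compute an existential $\mathcal L$-formula $\varphi'(z)$ with the following property. For every self-place $\pi:V\to M$ and every tuple $c$ from $M_1$,
$$
M\models\varphi(c)\ \Longrightarrow\ M_1\models\varphi'(c),
$$
and the converse holds if $V\ne M$.
\end{lemma}
\begin{proof}
After introducing new variables for subterms, we may assume that $\varphi(z)$ is
$$
\exists x\,\exists x'\ \bigl(\pi(x)=x'\wedge\theta(z,x,x')\bigr),
$$
where $x$ and $x'$ are tuples of equal length and $\theta$ is a quantifier-free formula of the language of rings. Let $\xi$ be a tuple of variables of the residue sort. By Theorem~\ref{thm:ACVF}, we can compute a quantifier-free formula $\chi(z,x',\xi)$ that is equivalent in $\mathrm{ACVF}$ to
\begin{equation}\label{eq:three}
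\exists x\ \bigl(\Res(x,1)=\xi\wedge\theta(z,x,x')\bigr).
\end{equation}
Here $z$, $x$, and $x'$ belong to the field sort. The atomic subformulas of $\chi$ are of three kinds, in which $f$ and $f'$ denote polynomials in $z$ and $x'$ with integer coefficients:
\begin{itemize}
\item equations $f=0$;
\item comparisons between integer combinations of values of such polynomials, which can be rewritten as Boolean combinations of conditions $f=0$ and $f\cdot(f')^{-1}\in V$;
\item polynomial equations in $\xi$ and in terms $\Res(f,f')$.
\end{itemize}
Replacing each $\Res(f,f')$ by $\pi(f\cdot(f')^{-1})$ and $\xi$ by $x'$, we obtain a quantifier-free $\mathcal L$-formula $\chi^*(z,x')$. Let $\varphi'(z)$ be $\exists x'\,\chi^*(z,x')$.

Identify the residue field of $V$ with $M_1$ by means of $\pi$. A tuple $b$ from $M_1$ can then be substituted both for $x'$ and for $\xi$. The formula $\varphi(c)$ holds in $M$ if and only if~\eqref{eq:three} holds at $(c,b,b)$ for some such $b$. Also, $\chi(c,b,b)$ holds in the valued field $M$ if and only if $\chi^*(c,b)$ holds in $M$ or, equivalently, in its substructure $M_1$.

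If $V\ne M$, then $M$ is a model of $\mathrm{ACVF}$, so~\eqref{eq:three} and $\chi$ are equivalent in $M$. This gives both implications. If $V=M$, embed $M$ into the model $M((t^{\Q}))$ of $\mathrm{ACVF}$, which has the same residue field. If~\eqref{eq:three} holds at $(c,b,b)$ in $M$, then it holds in this extension. Hence, $\chi(c,b,b)$ holds in the extension and, being quantifier-free, in $M$.
\end{proof}

Let $F$ be a finite set of difference polynomials, and let $g$ be one more. Replace their coefficients by a tuple of variables $z$, so that $F=F(c;y)$ and $g=g(c;y)$ for a tuple $c$ from $K$. For $j\Ge0$, let $\varphi_j(z)$ be the $\mathcal L$-formula
$$
\exists y\ \Bigl(F(z;y)=0\ \wedge\ g(z;y)\ne0\ \wedge\bigwedge_{0\Le i<j}\ \bigwedge_{1\Le l\Le n}\pi^i(y_l)\in V\Bigr),
$$
where $\sigma$ is read as $\pi$. Let $\psi_j(z)$ be the result of applying the operation $\varphi\mapsto\varphi'$ to $\varphi_j$ exactly $j$ times. In a difference field, we interpret $\psi_j$ by reading $\pi$ as $\sigma$.

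\begin{theorem}\label{thm:main}
Let $K$ be a difference field. In the above notation, the following are equivalent:
\begin{enumerate}
\item $g\notin\CC(F)$;
\item for some $j$, the sentence $\psi_j(c)$ holds in a difference field extension of $K$;
\item for some difference closed field $k\supset K$, the system $F=0$, $g\ne0$ has a solution in $\OO(k)$.
\end{enumerate}
If $K$ is difference closed, then $K$ itself can be taken as the field in {\rm(2)} and in {\rm(3)}.
\end{theorem}
\begin{proof}
Assume (1). By Theorem~\ref{thm:basis}(3), we may suppose that $K$ is inversive. By Lemma~\ref{lem:points}, there is a prime difference ideal $\p\supset F$ with $g\notin\p$. Let $S=K\{y\}/\p$, and let $(M,\pi)$ be given by Lemma~\ref{lem:place}. By Proposition~\ref{prop:depth}, $c$ lies in every $M_i$, and some $M_j$ is a difference field. The image of $y$ in $S\subset O(M)$ shows that $M\models\varphi_j(c)$. Applying Lemma~\ref{lem:step} to $M_0,\ldots,M_{j-1}$ in turn, we obtain $M_j\models\psi_j(c)$. This proves (2).

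Assume (2). Since $\psi_j$ is existential, $\psi_j(c)$ holds in a difference closed field $k\supset K$, and we can take $k=K$ if $K$ is difference closed. By~\eqref{eq:onto}, the converse implication of Lemma~\ref{lem:step} applies to $L_1,\ldots,L_j$ in turn. It gives $L_j\models\varphi_j(c)$. By Example~\ref{ex:series}, the coordinates of a witness belong to $O(L_j)$. This proves (3). Finally, (3) implies (1) by Lemma~\ref{lem:points}.
\end{proof}

\begin{corollary}\label{cor:null}
Let $k$ be difference closed, and let $F\subset k\{y\}$ be any subset. Then $\CC(F)$ is the ideal of all $g\in k\{y\}$ that vanish at every solution of $F$ in $\OO(k)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:basis}(2), $\CC(F)=\CC(F_0)$ for a finite $F_0\subset F$. By Lemma~\ref{lem:points}, $F$ and $F_0$ have the same solutions in the domain $\OO(k)$. Now apply Theorem~\ref{thm:main} to $F_0$.
\end{proof}

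\subsection{The algorithm}\label{sec:algorithm}
Condition (2) of Theorem~\ref{thm:main} involves infinitely many $j$. We show that a computable number of them is enough, for all ground fields and all coefficients at once.

\begin{theorem}\label{thm:uniform}
Given $F(z;y)$ and $g(z;y)$, one can compute an existential formula $\psi(z)$ of the language of difference fields with the following property. For every difference field $K$ and every tuple $c$ from $K$, we have
$$
g(c;y)\notin\CC(F(c;y))
$$
in $K\{y\}$ if and only if $\psi(c)$ holds in a difference field extension of $K$.
\end{theorem}
\begin{proof}
Let $H$ be the set of existential formulas $\eta(z)$ of the language of difference rings such that
$$
\forall z\,\forall y\ \bigl(\eta(z)\wedge F(z;y)=0\ \to\ g(z;y)=0\bigr)
$$
holds in all difference domains. By the completeness theorem, $H$ is recursively enumerable. For any difference field $k$ and any tuple $c$ from $k$,
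\begin{equation}\label{eq:H}
g(c;y)\in\CC(F(c;y))\ \text{in}\ k\{y\}\iff k\models\eta(c)\ \text{for some}\ \eta\in H.
\end{equation}
Indeed, the right-hand side implies the left-hand side by Lemma~\ref{lem:points}. Conversely, by that lemma, the left-hand side says that $\forall y\,(F(c;y)=0\to g(c;y)=0)$ follows from the axioms of difference domains and the quantifier-free diagram of $k$. By compactness, a finite part of the diagram suffices. Quantifying existentially over its constants other than $c$, we obtain $\eta$.

By~\eqref{eq:H} and Theorem~\ref{thm:main}, every tuple in a model of $\mathrm{ACFA}$ satisfies some $\psi_j$ or some $\eta\in H$. By compactness, there are $J$ and $\eta_1,\ldots,\eta_s\in H$ such that
\begin{equation}\label{eq:cover}
\mathrm{ACFA}\models\forall z\ \bigl(\psi_0(z)\vee\ldots\vee\psi_J(z)\vee\eta_1(z)\vee\ldots\vee\eta_s(z)\bigr).
\end{equation}
By Theorem~\ref{thm:ACFA}, we can find such data by enumerating $H$ and the $\psi_j$ and testing~\eqref{eq:cover} at each stage. Let $\psi=\psi_0\vee\ldots\vee\psi_J$.

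If $\psi(c)$ holds in a difference field extension of $K$, then $g(c;y)\notin\CC(F(c;y))$ by Theorem~\ref{thm:main}. Conversely, suppose that $g(c;y)\notin\CC(F(c;y))$, and take $k$ as in Theorem~\ref{thm:main}(3). Since $\OO(k)$ is a difference domain over $k$, the non-membership persists in $k\{y\}$. By~\eqref{eq:H}, none of the $\eta_i(c)$ holds in $k$. Hence, $k\models\psi(c)$ by~\eqref{eq:cover}.
\end{proof}

\begin{corollary}\label{cor:decidable}
There is an algorithm that, given a finite set $F$ and $g$ with coefficients in $\Q$, in $\Fp$, or in $\Z$, decides whether $g\in\CC(F)$. The same holds over every computable difference field $K$ for which solvability of finite systems in difference field extensions of $K$ is decidable. The universal theory of difference domains is decidable, and so is the universal theory of difference domains of any given characteristic.
\end{corollary}
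\begin{proof}
Over $\Q$ or $\Fp$, we test whether $\psi(c)$ is consistent with $\mathrm{ACFA}$ in the corresponding characteristic. Over $\Z$, by Remark~\ref{rem:Z}, we do the same without specifying the characteristic. These tests are effective by Theorem~\ref{thm:ACFA}. The second statement is immediate from Theorem~\ref{thm:uniform}. For the last one, note that, in a domain, a conjunction of inequations is equivalent to a single inequation. So, the negation of a universal sentence says that one of finitely many systems $F=0$, $g\ne0$ with integer coefficients has a solution.
\end{proof}

\begin{remark}
The number $J$ is found by a terminating search, and we do not give a closed formula for it. It cannot be chosen independently of the system: in $O(L_j)$ we have $\ker\sigma^{j+1}=\ker\sigma^j$, so the system $F=0$, $\sigma^{r-1}(y_n)\ne0$ of Example~\ref{ex:sharp} has no solution in $O(L_j)$ for $j<r$.
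\end{remark}

\section{Several commuting operators}\label{sec:several}
In this section, $K$ is a field with at least two commuting endomorphisms, two of which are denoted by $\sigma$ and $\tau$. Computations can be encoded by solutions of ordinary difference equations in sequences; see~\cite{PSW}. Such encodings use zero divisors to express branching, so they cannot be carried out directly in a domain. We require the equations to hold only up to an error that is annihilated by $\tau$.

\subsection{Encoding a counter machine}
Consider a machine with two counters and with states $1,\ldots,s$, where $s\Ge2$. It starts in state $1$ with both counters equal to zero and halts in state $s$. In each other state, it either increments a counter and moves to a prescribed state, or tests a counter for zero, decrements it if it is positive, and moves to a state that depends on the outcome. The halting problem for these machines is undecidable \cite[Chapter~14]{Minsky}.

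Let $t$ be an invertible variable. If, at time $m$, the counters hold $n_1$ and $n_2$, we encode the configuration by
$$
\xi_m^*=(e_1,\ldots,e_s,c_1,c_2,c_3),\qquad c_1=t^{n_1},\quad c_2=t^{n_2},\quad c_3=t^{m+1},
$$
where $e_l=1$ for the current state $l$ and $e_l=0$ for the others. Let $b_m^*=(b_1,b_2)$, where $b_i=1$ if $n_i=0$ and $b_i=0$ otherwise. From the program, one can write down a tuple $U$ of polynomials over $\Z[t,t^{-1}]$ such that
$$
\xi^*_{m+1}=U(\xi_m^*,b_m^*)
$$
whenever the state at time $m$ is not $s$. Indeed, for a given state and a given value of $(b_1,b_2)$, the new $e_l$ are constants and each $c_i$ is multiplied by $1$, $t$, or $t^{-1}$. The cases are selected by products of $e_l$, $b_i$, and $1-b_i$.

Let $x=(\xi,b,w)$ be a tuple of variables, where $\xi$ and $b$ have entries named as above and $w=(w_1,w_2,w_3)$, and let $x'=(\xi',b',w')$ be a second copy. Let $\mathcal E$ be the list of polynomials in $x$ and $x'$ that consists of the entries of $\xi'-U(\xi,b)$ and of
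\begin{equation}\label{eq:tests}
e_s,\quad (c_3-1)w_3-1,\quad b_i(b_i-1),\quad b_i(c_i-1),\quad (c_i-1)w_i+b_i-1\qquad(i=1,2).
\end{equation}
Let $\mathcal G$ be the list of entries of $\xi-\xi_0^*$. Let $D$ bound the degrees of all these polynomials.

We take the following difference indeterminates: $t$, $t'$, $\eps$, $\delta$, a tuple $y$ of the same length as $x$, and one $z_P$ for each entry $P$ of either list. Let
$$
\widehat P=\eps^D\cdot P\bigl(y/\eps,\ \sigma(y)/\eps\bigr),
$$
with $t^{-1}$ replaced by $t'$. The system $F$ attached to the machine is
\begin{equation}\label{eq:system}
\begin{gathered}
tt'=1,\qquad \sigma(t)=\tau(t)=t,\qquad \sigma(\eps)=\eps,\qquad \tau(\delta)=\delta,\qquad \tau(z_P)=0,\\
\widehat P=\eps^{D+1}z_P\quad(P\in\mathcal E),\qquad\qquad \delta\cdot\widehat P=\eps^{D+1}z_P\quad(P\in\mathcal G).
\end{gathered}
\end{equation}
Its coefficients are integers.

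\subsection{Undecidability}
\begin{lemma}\label{lem:sound}
If~\eqref{eq:system} has a solution with $\eps\delta\ne0$ in a difference domain $S$, then the machine does not halt.
\end{lemma}
\begin{proof}
Let $W\subset\Frac S$ be the localization of $S$ at the prime ideal $\ker\tau$. Let $\m$ be its maximal ideal, and let $I=\eps\m$. Set
$$
x_m=(\xi_m,b_m,w_m)=\sigma^m(y)/\eps.
$$
The entries of $x_m$ need not lie in $W$, but the product of any of them with an element of $I$ lies in $\m$. Since $\sigma$ and $\tau$ commute, $\sigma^m(z_P)\in\ker\tau$. Since $\sigma$ fixes $t$, $t'$, and $\eps$, applying $\sigma^m$ to~\eqref{eq:system} gives
\begin{equation}\label{eq:approx}
P(x_m,x_{m+1})\in I,\quad P\in\mathcal E,\ m\Ge0.
\end{equation}
We prove by induction on $m$ that the machine makes at least $m$ steps and that the entries of $\xi_m-\xi_m^*$ lie in $I$, where $\xi^*_m$ is evaluated at $t\in S$. Since $\tau(\delta)=\delta\ne0$, the element $\delta$ is a unit of $W$. So, the case $m=0$ follows from the equations for $P\in\mathcal G$.

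Assume the statement up to time $m$. In the rest of the proof, $e_s$, $c_i$, $b_i$, and $w_i$ denote entries of $x_m$, and we use~\eqref{eq:approx} for the polynomials~\eqref{eq:tests}. We have $e_s\in I$ and $1\notin I$, so the state at time $m$ is not $s$. Since $c_3-t^{m+1}\in I$, we have
$$
(t^{m+1}-1)w_3\in1+\m,
$$
and hence $t^{m+1}\ne1$. The same argument applies at earlier times. Thus, the elements $t^l-1$, $1\Le l\Le m+1$, are non-zero. They are fixed by $\tau$, so they are units of $W$.

Let $n_i\Le m$ be the value of the $i$th counter at time $m$. If $n_i>0$, then $c_i-1$ is a unit of $W$, and $b_i(c_i-1)\in I$ gives $b_i\in I$. If $n_i=0$, then $c_i-1\in I$, so $(c_i-1)w_i\in\m$ and $b_i\in1+\m$. Then $b_i$ is a unit, and $b_i(b_i-1)\in I$ gives $b_i-1\in I$. In both cases, $b_i$ lies in $W$ and is congruent modulo $I$ to the corresponding entry of $b_m^*$. By~\eqref{eq:approx} for the entries of $\xi'-U(\xi,b)$, the tuple $\xi_{m+1}$ is congruent modulo $I$ to $U(\xi^*_m,b^*_m)=\xi^*_{m+1}$.
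\end{proof}

\begin{lemma}\label{lem:complete}
If the machine does not halt, then~\eqref{eq:system} has a solution with $\eps\delta\ne0$ in a difference domain over $K$.
\end{lemma}
\begin{proof}
Let $t$ be transcendental over $K$ and fixed by all operators. Complete $(\xi_m^*,b_m^*)$ to a tuple $x_m^*$ over $K(t)$ by setting $w_i=(c_i-1)^{-1}$ if $c_i\ne1$ and $w_i=0$ otherwise. Then
\begin{equation}\label{eq:exact}
P(x_m^*,x_{m+1}^*)=0\quad(P\in\mathcal E,\ m\Ge0),\qquad P(x_0^*)=0\quad(P\in\mathcal G).
\end{equation}
Let $\delta$, $\eps$, and the entries of tuples $x_0,x_1,\ldots$ be algebraically independent over $K(t)$. Extend $\sigma$ to the domain
$$
T=K(t)\left[\delta,\eps,\eps^{-1},x_0,x_1,\ldots\right]
$$
by $\sigma(\delta)=0$, $\sigma(\eps)=\eps$, and $\sigma(x_m)=x_{m+1}$. Let $Z\subset T$ consist of $\eps$, the entries of all $\eps x_m$, and the elements
$$
P(x_m,x_{m+1})/\eps\quad(P\in\mathcal E,\ m\Ge0),\qquad \delta\cdot P(x_0)/\eps\quad(P\in\mathcal G).
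$$
Let $S=K(t)[\delta][Z]$, and let $N$ be the ideal of $S$ generated by $Z$. Since $\sigma(Z)\subset Z\cup\{0\}$, both $S$ and $N$ are stable under $\sigma$.

Set $X_m=(x_m-x_m^*)/\eps^2$, and consider the polynomial ring $T_0=K(t)[\delta,\eps,X_0,X_1,\ldots]\subset T$. By~\eqref{eq:exact}, we have $Z\subset\eps T_0$. Hence, $N\subset\eps T_0$, and so
$$
S=K(t)[\delta]\oplus N.
$$
Define $\tau$ on $S$ as the projection onto $K(t)[\delta]$ followed by the action of $\tau$ on the coefficients. This is a ring endomorphism. The maps $\sigma\tau$ and $\tau\sigma$ vanish on $N$ and agree on $K(t)[\delta]$, so they are equal. If there are further operators, let them act on $T$ by fixing $t$, $\delta$, $\eps$, and all $x_m$. They fix the elements of $Z$, so they preserve $S$ and $N$ and commute with $\sigma$ and $\tau$.

Now $t$, $t'=t^{-1}$, $\eps$, $\delta$, and $y=\eps x_0$, together with $z_P=P(x_0,x_1)/\eps$ for $P\in\mathcal E$ and $z_P=\delta P(x_0)/\eps$ for $P\in\mathcal G$, form the required solution in $S$.
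\end{proof}

\begin{theorem}\label{thm:undecidable}
Let $K$ be any field with two or more commuting endomorphisms. There is no algorithm that, given a finite set $F$ of difference polynomials and a difference polynomial $g$, all with integer coefficients, decides whether $g\in\CC(F)$ over $K$. In particular, the universal theory of integral domains with two commuting endomorphisms is undecidable, also in each fixed characteristic.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:points}, \ref{lem:sound}, and~\ref{lem:complete}, the machine halts if and only if $\eps\delta\in\CC(F)$ for the system~\eqref{eq:system}. The same lemmas show that it halts if and only if $F=0$ implies $\eps\delta=0$ in all domains with two commuting endomorphisms, or in all those of a given characteristic.
\end{proof}

\begin{remark}
The kernels of the operators are essential in this proof. Theorem~\ref{thm:undecidable} makes no claim about membership in perfect ideals, that is, about fields with several commuting operators.
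\end{remark}

\section{Applications}\label{sec:applications}
We return to one operator and apply Section~\ref{sec:theory} to ordinary polynomial ideals in positive characteristic. All closures are now taken in $\Z\{y\}$.

\subsection{Frobenius reductions}
For a prime power $q=p^e$, $e\Ge1$, consider the ring homomorphism
$$
\Z\{y\}\to\Fp[y_1,\ldots,y_n],\quad f\mapsto f_q,\qquad (\sigma^ky_i)_q=y_i^{q^k}.
$$
It satisfies $(\sigma f)_q=(f_q)^q$. Fix a finite set $F\subset\Z\{y\}$ and $g\in\Z\{y\}$. Let $I_q$ be the ideal generated by the $f_q$, $f\in F$, and let
$$
\nu(q)=\min\left\{\nu\Ge1\mid (g_q)^\nu\in I_q\right\},
$$
with $\nu(q)=\infty$ if there is no such exponent.

\begin{theorem}\label{thm:frobenius}
Let $j\Ge0$.
\begin{enumerate}
\item If $\sigma^j(g)\in\CC(F)$, then there is $N$ such that $\nu(q)\Le N\cdot q^j$ for all $q$.
\item If $\sigma^j(g)\notin\CC(F)$, then there is $N$ such that $\nu(q)>q^{j+1}/N$ for infinitely many $q$.
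\end{enumerate}
In particular, $g\in\CC(F)$ if and only if $\nu(q)$ is bounded.
\end{theorem}
\begin{proof}
Let $I$ be the set of $f\in\Z\{y\}$ for which there is $N$ with $(f_q)^N\in I_q$ for all $q$. This is a radical ideal containing $F$. It is a well-mixed difference ideal, because $(a\,\sigma(b))_q$ is a multiple of $(ab)_q$. Hence, $\CC(F)\subset I$. Since $(\sigma^jg)_q=(g_q)^{q^j}$, this proves (1).

For (2), let $G=\sigma^j(g)$. By Remark~\ref{rem:Z} and Theorem~\ref{thm:main}, there are a difference closed field $k$, an integer $m$, and a tuple $a$ from $O(L_m)$ with $F(a)=0$ and $G(a)\ne0$. We lift $a$ to an approximate solution in a valued field with an automorphism. Let
$$
\Gamma=\bigoplus_{i\in\Z}\Q\gamma_i,\qquad \Delta=\bigoplus_{i\Ge1}\Q\gamma_i.
$$
Order $\Gamma$ so that the sign of an element is the sign of its non-zero coordinate of smallest index. Then $\Delta$ is a convex subgroup. Let $L=k((\Gamma))$ be the algebraically closed field of series with well-ordered support, with valuation $v$ and valuation ring $R$. Let $\tilde\sigma$ be the automorphism of $L$ that acts by $\sigma$ on coefficients and by $\gamma_i\mapsto\gamma_{i-1}$ on exponents. This action on $\Gamma$ preserves the order and takes every positive element to an element that exceeds all of its multiples. So, Theorem~\ref{thm:DH} applies to $(L,v,\tilde\sigma)$.

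Identify $u_i$ with the monomial of exponent $\gamma_i$, so that $O(L_m)$ becomes a subring of $R$. Let $\rho:R\to R$ delete all terms whose exponents are not in $\Delta$. Since $\Delta$ is convex, $\rho$ is a ring homomorphism, and its kernel $\{x\mid v(x)>\Delta\}$ is stable under $\tilde\sigma$. For $x\in O(L_m)$, we have
$$
\rho(x)=x\quad\text{and}\quad\rho(\tilde\sigma(x))=\sigma(x).
$$
By induction, $\rho(\tilde\sigma^i(x))=\sigma^i(x)$ for all $i\Ge0$. For $f\in\Z\{y\}$, let $\tilde f(a)\in R$ be the value of $f$ at $a$ computed with $\tilde\sigma$. Then $\rho(\tilde f(a))=f(a)$. Therefore,
$$
v\bigl(\tilde f(a)\bigr)>\Delta\quad(f\in F),\qquad v\bigl(\tilde G(a)\bigr)\in\Delta.
$$
The value of $\tilde\sigma(\tilde G(a))$ lies in $\bigoplus_{i\Ge0}\Q\gamma_i$. If $\gamma\in\Gamma$ exceeds $\Delta$, then the first non-zero coordinate of $\gamma$ is positive and has index at most $0$. So, a multiple of $\gamma$ exceeds this value. Since $F$ is finite, there is $N$ such that the existential sentence
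$$
\exists y\ \Bigl(\bigwedge_{1\Le i\Le n}v(y_i)\Ge0\ \wedge\ (\sigma^{j+1}g)(y)\ne0\ \wedge\bigwedge_{f\in F}v\bigl(f(y)^N\bigr)>v\bigl((\sigma^{j+1}g)(y)\bigr)\Bigr)
$$
holds in $(L,v,\tilde\sigma)$.

By Theorem~\ref{thm:DH}, for infinitely many $q=p^e$, there is a tuple $b$ in the valuation ring of a valued field of characteristic $p$ such that $g_q(b)\ne0$ and
$$
N\cdot v(f_q(b))>q^{j+1}\cdot v(g_q(b)),\quad f\in F.
$$
If $(g_q)^\nu\in I_q$, then $\nu\cdot v(g_q(b))\Ge v(f_q(b))$ for some $f\in F$. Hence,
$$
N\nu\cdot v(g_q(b))>q^{j+1}\cdot v(g_q(b)).
$$
Since $v(g_q(b))\Ge0$, this forces $N\nu>q^{j+1}$.
\end{proof}

\subsection{Growth of the Nullstellensatz exponent}
\begin{corollary}\label{cor:growth}
Suppose that $F$ has order at most $h_i$ in $y_i$, and let $r=h_1+\ldots+h_n$. Exactly one of the following holds:
\begin{enumerate}
\item $\nu(q)=\infty$ for infinitely many $q$;
\item $\nu(q)$ is finite for all $q$, and there is an integer $j$, $0\Le j\Le r$, such that
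$$
0<\limsup_{q\to\infty}\frac{\nu(q)}{q^j}<\infty.
$$
\end{enumerate}
There is an algorithm that, given $F$ and $g$, determines which case occurs and, in the second case, computes $j$.
\end{corollary}
\begin{proof}
If $g\notin\PP(F)$, then the system $F=0$, $g\ne0$ has a solution in a difference closed field $k$. So, it has a solution in the field $L\supset k$ constructed in the proof of Theorem~\ref{thm:frobenius}. By Theorem~\ref{thm:DH}, for infinitely many $q$, the ideal $I_q$ has a zero at which $g_q$ does not vanish. This gives (1).

If $g\in\PP(F)$, then $\sigma^r(g)\in\CC(F)$ by Theorem~\ref{thm:exponent} and Remark~\ref{rem:Z}. Let $j\Le r$ be minimal with $\sigma^j(g)\in\CC(F)$. By Theorem~\ref{thm:frobenius}(1), all $\nu(q)$ are finite, and so is the upper limit. The upper limit is positive by Theorem~\ref{thm:frobenius}(2) applied to $j-1$ if $j\Ge1$, and because $\nu(q)\Ge1$ if $j=0$. The algorithm tests $g,\sigma(g),\ldots,\sigma^r(g)$ for membership in $\CC(F)$ using Corollary~\ref{cor:decidable}.
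\end{proof}

\begin{example}
For the system of Example~\ref{ex:sharp} and $g=y_n$, we have $\Fp[y]/I_q\cong\Fp[y_n]\big/\bigl(y_n^{q^r}\bigr)$. Thus, $\nu(q)=q^r$, and the bound $j\Le r$ is attained.
\end{example}

\begin{example}
The upper limit in Corollary~\ref{cor:growth} need not be a limit. Let
$$
F=\left\{y_1^2+1,\ \sigma(y_1)+y_1,\ \sigma(y_2)\right\},\qquad g=y_2.
$$
If $q\equiv1\pmod4$, then $I_q$ is the unit ideal and $\nu(q)=1$. If $q\equiv3\pmod4$, then $I_q=\left(y_1^2+1,\,y_2^q\right)$ and $\nu(q)=q$.
\end{example}

\end{document}
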